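\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\h}{\mathsf{h}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rul}[3]{#1\xrightarrow{#2}#3}
\newcommand{\Chain}{\textsc{Chain}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\triple}[4]{#1\vdash\{#2\}\,#3\,\{#4\}}

\title{Planning over Chain Causal Graphs with\\ Three Values Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of planning over chain causal graphs, in which state variables change one at a time and each may consult only its predecessor. The problem is known to be polynomial for variables with two values and NP-hard for variables with five. Gim\'enez and Jonsson left the cases of three and four values open, and we know of no lower bound beyond NP-hardness for any number of values. We prove that three values already make the problem PSPACE-complete. The proof adapts a compositional method of Ahrens, Bozga, Iosif and Katoen: cut the system at a frontier, describe what crosses it by a language, and use only assertions that survive the uncontrolled moves on the other side. We turn this method into a small programming language for chains, in which Boolean circuits can be evaluated on a stream of exponential length.
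\end{abstract}

\section{Introduction}

\paragraph{The relevance of chains.}
A planning task asks whether a set of operators can drive finitely many state variables from their initial values to their goal values. The question is PSPACE-complete in general \cite{Bylander,BN}. The \emph{causal graph} of a task has an edge from one variable to another if changing the second depends on the first. Its shape is a standard source of tractable fragments and of search heuristics \cite{BD,Helmert}. One of the simplest shapes is the directed path, or \emph{chain}. Seen as a distributed system, a chain is a pipeline of finite-state components in which information travels in one direction only.

\paragraph{The open problem.}
Chains of two-valued variables can be solved in polynomial time \cite{BD}. With three values, shortest plans can be exponentially long \cite{DD}, which by itself says nothing about the cost of deciding whether a plan exists. Gim\'enez and Jonsson \cite{GJ} proved NP-hardness for five values and singled out three and four values as the remaining cases. Their result also leaves a gap between NP and PSPACE for every larger number of values.

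\paragraph{Reasoning across a frontier.}
Our starting point is the work of Ahrens, Bozga, Iosif and Katoen \cite{ABIK} on reconfiguration programs. There, the system keeps running between two steps of a program, an effect called \emph{havoc}, and useful assertions must be stable under it. Stability is proved by cutting the system along a \emph{frontier} and reasoning about each side separately, with languages that describe the interactions across the cut. A variable of a chain is in the position of such a program: between two of its moves, its predecessor can move any number of times. We use the method to build a system instead of verifying a given one. Every piece of our chain comes with a contract on its two frontiers that holds under all schedules.

\paragraph{An illustrative example.}
Take the values $0$, $1$ and $\h$. A variable transmits a binary word by leaving $\h$ once per letter, so the successive values $\h0\h1\h0\h$ transmit $010$. Write $\rul{x}{z}{y}$ for a rule that changes a variable from $x$ to $y$ while its predecessor has value $z$. Give the next variable the rules
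\[
\rul{\h}{0}{1},\qquad \rul{1}{1}{\h},\qquad \rul{\h}{0}{0},\qquad \rul{0}{\h}{\h}.
\]
It is meant to decode $01$ as $1$ and $0$ as $0$, and it can indeed transmit $10$. Two other things can happen. It can sleep through part of its input and transmit a shorter word. It can also overlook only the letter $1$ and transmit $00$, which has the intended length. We exclude errors of the first kind by counting letters at the end of the chain. Errors of the second kind cannot be detected in this way, so our constructions are designed to tolerate them.

\paragraph{The contributions of this paper.}
We prove that plan existence for chains is PSPACE-complete for every number $d\ge3$ of values (Theorem~\ref{thm:main}). This settles the two cases left open in \cite{GJ} and replaces NP-hardness by PSPACE-completeness in all the others. Together with \cite{BD}, it classifies chains completely by the number of values. The proof is self-contained.

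\paragraph{Main challenges.}
The first difficulty is that nothing forces a variable to listen, and nothing lets it answer. Every frontier is therefore closed under deleting letters. Our contracts bound the length of all words on a frontier and describe only the words that attain the bound.

The second difficulty is that a variable has no private memory. Its state is its output, and three values are all needed just to transmit a binary word. There is no spare state in which to count positions or to hold a second bit. We obtain both abilities from groups of variables. Positions are counted by expanding letters into runs and comparing run lengths. A chosen position is singled out by padding with one period and summing with a slightly different one. Bits are moved past each other by guessing and checking.

\section{A Model of Chains}\label{sec:model}

We write $u\sqsubseteq w$ if $u$ is a \emph{subword} of $w$, that is, if $u$ results from $w$ by deleting letters. The set of subwords of the members of $W$ is $\dn W$, and $W$ is \emph{closed} if $W=\dn W\neq\emptyset$. The \emph{contraction} of a word replaces each maximal run of equal letters by one letter. For a bit $x$ we put $\bar x=1-x$. For binary words of equal length, $u\le v$ is the letterwise order.

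\begin{definition}
A \emph{chain} over a finite set $D$ of values consists of variables $v_1,\dots,v_\ell$, each with an initial value, a goal value and a set of \emph{rules}. For $i>1$, a rule of $v_i$ has the form $\rul{x}{z}{y}$ with $x\ne y$. It applies if $v_i=x$ and $v_{i-1}=z$, and it sets $v_i$ to $y$. The value $z$ is its \emph{guard}. The rules of $v_1$ have no guard. A \emph{plan} is a sequence of rule applications that leads from the initial values to the goal values.
\end{definition}

The problem $\Chain_d$ asks whether a given chain with $|D|\le d$ has a plan.

\begin{theorem}\label{thm:main}
$\Chain_d$ is PSPACE-complete for every $d\ge3$.
\end{theorem}

The upper bound is the usual one: guess a plan step by step, keeping only the current values. It holds also if $d$ is unbounded. The rest of the paper proves hardness for $D=\{0,1,\h\}$.

\subsection{The Expressiveness of the Model}

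The planning literature also allows partial goals, and operators whose preconditions omit a variable. Our chains are special cases of such tasks, so the lower bound applies to the class $\mathbb{C}_n^3$ of \cite{GJ}. It extends to every class of causal graphs that contains the directed paths, for instance the polytrees of in-degree one.

Chains also fit the component model of \cite{ABIK}. Use one behaviour with state set $D$, having a port for each change of state and a port for each self-loop. The rule $\rul{x}{z}{y}$ is then an interaction between the self-loop at $z$ in one component and the transition from $x$ to $y$ in the next. One extra component at the front enables the rules of $v_1$. Thus reachability under havoc is PSPACE-complete for pipelines with a fixed three-state behaviour.

\section{A Logic of Frontiers}\label{sec:frontiers}

The \emph{history} of a variable is the word of its successive values, including the initial one.

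\begin{definition}[Frontier]
The \emph{frontier} $F_i$ of a chain is the set of subwords of the histories of $v_i$ in plans for the shorter chain $v_1,\dots,v_i$.
\end{definition}

A chain has a plan if and only if $F_\ell\neq\emptyset$. A \emph{run} of a variable is a sequence of its rules that leads from its initial value to its goal value when guards are ignored. A run has a history and a word of guards. The next lemma plays the role of the composition rule of \cite{ABIK}.

\begin{lemma}\label{lem:frontier}
$F_{i+1}$ is the set of subwords of the histories of those runs of $v_{i+1}$ whose contracted guard word belongs to $F_i$.
\end{lemma}

So a variable is a function from frontiers to frontiers. A \emph{stage} is a variable with initial and goal value $\h$, and a \emph{segment} is a sequence of stages. The \emph{size} of a segment is its number of stages.

\subsection{Three Kinds of Stages}

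A \emph{walk} is a word over $D$ that begins and ends with $\h$ and has no two equal adjacent letters. A binary word $u=u_1\cdots u_n$ is encoded by the walk
\[
\enc(u)=\h\,u_1\h\,u_2\h\cdots u_n\h .
\]
Note that $\enc(v)\sqsubseteq\enc(u)$ if and only if $v\sqsubseteq u$. If $D=\{x,y,z\}$, the \emph{detour} $[xz]$ maps a walk to the walk obtained by inserting $y$ into every factor $xz$.

\begin{lemma}\label{lem:stages}
\leavevmode
\begin{enumerate}
\item \emph{(Detour)} The stage with rules $\rul{x}{z}{y}$ and $\rul{p}{q}{q}$, for all $p\neq q$, maps $\dn W$ to $\dn\,[xz](W)$, for every set $W$ of walks.
\item \emph{(Reader)} Let $G:\{0,1\}^*\to D^*$ be a morphism with $|G(0)|=|G(1)|=2$ such that no $G(v)$ has two equal adjacent letters. Consider the stage with rules $\rul{\h}{p}{x}$ and $\rul{x}{q}{\h}$, for $x\in\{0,1\}$ and $G(x)=pq$. It maps every closed $F$ to $\dn\,\enc(\{v\mid G(v)\in F\})$.
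\item \emph{(Doubler)} The stage with rules $\rul{\h}{x}{x}$, $\rul{x}{x}{\bar x}$ and $\rul{x}{\h}{\h}$, for $x\in\{0,1\}$, maps $\dn\,\enc(L)$ to $\dn\{\h\,u_1\bar u_1\h\cdots u_n\bar u_n\h\mid u_1\cdots u_n\in L\}$, for every $L\subseteq\{0,1\}^*$.
\end{enumerate}
\end{lemma}

\begin{example}
The variable in the introduction is the reader with $G(1)=01$ and $G(0)=0\h$. On the frontier $\dn\,\enc(010)$ it transmits $10$, $00$ and their subwords. \hfill$\blacksquare$
\end{example}

A segment $S$ is \emph{binary} if, for every closed $L\subseteq\{0,1\}^*$, it maps $\dn\,\enc(L)$ to $\dn\,\enc(L')$ for some closed $L'\subseteq\{0,1\}^*$. We then write $S(L)$ for $L'$. For $x\in\{0,1\}$, define morphisms of binary words by
\[
\alpha_x:\ x\mapsto x\bar x,\ \bar x\mapsto\bar x,\qquad
\beta_x:\ x\mapsto \bar x x,\ \bar x\mapsto\bar x,\qquad
\theta:\ 0\mapsto01,\ 1\mapsto10 .
\]

\begin{lemma}\label{lem:morphisms}
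Let $\varphi$ be a composition of $k$ morphisms among $\alpha_0,\alpha_1,\beta_0,\beta_1,\theta$. There is a binary segment of size at most $3k$ with $S(L)=\dn\varphi(L)$. If $\theta$ is not used, there is also a binary segment of size $k$ with $S(L)=\varphi^{-1}(L)$.
\end{lemma}

\subsection{Frontier Triples}

\begin{definition}\label{def:triple}
Let $S$ be a binary segment and $R\subseteq\{0,1\}^n\times\{0,1\}^{n'}$. The \emph{frontier triple} $\triple{R}{n}{S}{n'}$ is \emph{valid} if, for every closed $L\subseteq\{0,1\}^{\le n}$,
\[
S(L)\subseteq\{0,1\}^{\le n'}\qquad\text{and}\qquad
S(L)\cap\{0,1\}^{n'}=R\big(L\cap\{0,1\}^n\big).
\]
\end{definition}

The segment assumes a bound on the length of its input and guarantees a bound on its output. Moreover, an output of full length can only come from an input of full length. Directly from the definition, valid triples compose:
\[
\frac{\triple{R}{n}{S}{n'}\qquad\triple{R'}{n'}{S'}{n''}}{\triple{R;R'}{n}{S;S'}{n''}}
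\]
Here the semicolon denotes composition of relations and concatenation of segments.

\section{A Language for Programming Chains}\label{sec:language}

We build three levels of abstraction on top of frontier triples: gates on words, instructions on tracks, and Boolean circuits. All segments in this section can be computed in time polynomial in the stated parameters. None of them depends on the length of the words it processes.

\subsection{Gates}

\begin{proposition}\label{prop:gates}
Let $c\in\{0,1\}$, $P\ge2$ and $0\le s<r$. There are binary segments $\op{Dbl}$, $\op{Rot}_c$, $\op{Pad}_{c,P}$ and $\op{Sum}_{r,s}$, of sizes $O(1)$, $O(1)$, $O(P)$ and $O(r^2)$, for which the following triples are valid for all $n\ge1$.
\[
\begin{array}{lll}
\text{segment} & \text{lengths} & (u,v)\in R \text{ if and only if}\\ \hline
\op{Dbl} & n\text{ to }2n & v=\theta(u)\\
\op{Rot}_c & n\text{ to }n & u\in\{c,c\bar c\}^* \text{ and } v=u_2\cdots u_n\,c\\
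\op{Pad}_{c,P} & n\text{ to }Pn & v\le c^{P-1}u_1\,c^{P-1}u_2\cdots c^{P-1}u_n\\
\op{Sum}_{r,s} & rn\text{ to }n & s+v_t\le u_{r(t-1)+1}+\dots+u_{rt}\text{ for all }t
\end{array}
\]
\end{proposition}

The inequalities in the last two lines are the errors that counting cannot detect: a $1$ may always decay into a $0$. We therefore treat a $1$ as a resource that can be wasted.

\subsection{Instructions on Tracks}

Fix $N\ge1$. We read a word of length $Nm$ as $N$ consecutive \emph{columns} of $m$ letters. Its $j$-th \emph{track} is the vector $e_j\in\{0,1\}^N$ whose entry $e_j[t]$ is the $j$-th letter of column $t$. Thus the word is a tuple $(e_1,\dots,e_m)$, of \emph{width} $m$. Boolean operations act on tracks entrywise, and $\mathbf 0,\mathbf 1$ are the constant tracks.

\begin{definition}
A frontier \emph{holds} a set $T$ of tuples of width $m$ if it equals $\dn\,\enc(L)$ for a closed $L\subseteq\{0,1\}^{\le Nm}$ whose words of length $Nm$ are exactly the $v$ with $v\le u$ for some $u\in T$. A segment \emph{executes} a relation on tuples if it maps every frontier holding a set $T$ to a frontier holding the image of $T$.
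\end{definition}

The set $T$ may be empty. The instructions below act at a chosen position of the tuple and leave the other tracks alone, except for $\op{shift}$, which is displayed in full.
\[
\begin{array}{lll}
\op{insert} & ()\mapsto(\mathbf 0)\quad\text{or}\quad()\mapsto(\mathbf 1) & \text{one instruction for each constant}\\
\op{or} & (e,e')\mapsto(e\vee e')\\
\op{meet} & (e,e')\mapsto(e\wedge e') & \text{provided } e\vee e'=\mathbf 1\\
\op{drop} & (e)\mapsto() & \text{for } m\ge2\\
\op{check} & (e)\mapsto() & \text{for } m\ge2,\text{ provided } e=\mathbf 1\\
\op{fork}_\pi & (e)\mapsto\pi(y) & \text{for any track } y\le e\\
\op{shift} & (e_1,\dots,e_m)\mapsto(e_2,\dots,e_m,e_1^+) & e^+=(e[2],\dots,e[N],0)
\end{array}
\]
Here $\pi(y)$ is a fixed nonempty list of at most eight entries, each $y$ or $\bar y$. A tuple that violates a proviso has no image.

\begin{lemma}\label{lem:instructions}
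Each instruction, at each position of a tuple of width $m$, is executed by a segment of size polynomial in $m$ and independent of $N$.
\end{lemma}

The gates treat all letters alike. A position is selected by padding with period $m\pm1$ and summing over windows of length $m$.

\begin{example}
Let $m=3$. Padding turns a column $pqr$ into $0p0q0r$. Its windows of length three are $0p0$ and $q0r$, so $\op{Sum}_{3,0}$ yields $(p,\,q\vee r)$. After one rotation the windows are $p0q$ and $0r0$, which yields $(p\vee q,\,r)$. \hfill$\blacksquare$
\end{example}

\subsection{Circuits}

To protect data against decay we keep each track next to its complement. A frontier \emph{stores} a set $X$ of $k$-tuples of tracks if it holds
\[
\{(x_1,\bar x_1,\dots,x_k,\bar x_k)\mid (x_1,\dots,x_k)\in X\}.
\]
For $x\in X$, let $x[t]=(x_1[t],\dots,x_k[t])$.

\begin{lemma}\label{lem:circuits}
Let $k\ge1$, and let $A$ and $B$ be Boolean circuits with $k$ inputs. There are segments of size polynomial in $k$, $|A|$ and $|B|$, independent of $N$, that act on stored sets as follows.
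\begin{enumerate}
\item $\op{guess}$ replaces $X$ by $X\times\{0,1\}^N$.
\item $\op{link}(A,B)$ keeps exactly those $x\in X$ for which $A(x[N])$ holds and $A(x[t])\vee B(x[t+1])$ holds for all $t<N$.
\end{enumerate}
\end{lemma}

\section{A Worked-out Reduction: Orbits of Circuits}\label{sec:reduction}

We now prove the lower bound of Theorem~\ref{thm:main}. An instance of the \emph{orbit problem} consists of a state $\mathit{init}\in\{0,1\}^k$, with $k\ge1$, and circuits $\mathit{next}:\{0,1\}^k\to\{0,1\}^k$ and $\mathit{bad}:\{0,1\}^k\to\{0,1\}$. It asks whether no state $\mathit{next}^t(\mathit{init})$ is bad. This problem is PSPACE-hard: let the states encode the configurations of a deterministic polynomial-space machine that always halts, let $\mathit{next}$ fix halting configurations, and call the rejecting ones bad. It suffices to inspect $t<N$, where $N=2^k$.

The chain consists of the following parts, in this order.
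\begin{enumerate}
\item The variable $v_1$ has initial value $\h$, goal value $0$ and rules $\h\to1$, $1\to0$. The stage $v_2$ has rules $\rul{\h}{1}{1}$ and $\rul{1}{0}{\h}$. Then $F_1=\dn\{\h10\}$ and, by Lemma~\ref{lem:frontier}, $F_2=\dn\,\enc(\{\epsilon,1\})$.

\item Next come $k$ copies of $\op{Pad}_{0,2}$. The frontier now holds the single track $f=0^{N-1}1$.

\item Apply $\op{fork}$ with the list $(y,\bar y)$, followed by $k$ copies of $\op{guess}$. The frontier stores all tuples $(g,x_1,\dots,x_k)$ with $g\le f$. We write $x[t]$ for the $k$ guessed bits of column $t$.

\item Apply $\op{link}(A,B)$ with $A=\neg\mathit{bad}(x)\wedge(g\to x=\mathit{init})$ and $B=\mathit{false}$.

\item For each $i\le k$ and $c\in\{0,1\}$, apply $\op{link}(A,B)$ with $A=g\vee(x_i\ne c)$ and $B=(\mathit{next}(x)_i=c)$.

\item Apply $\op{Sum}_{2k+2,0}$ and then $k$ copies of $\op{Sum}_{2,0}$. The length bound falls from $(2k+2)N$ to $1$.

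\item The last variable has initial value $\h$, goal value $1$ and rules $\rul{\h}{0}{1}$ and $\rul{\h}{1}{1}$.
\end{enumerate}
This chain uses three values and can be computed in polynomial time.

Let $X$ be the set stored after part 5, and consider a tuple in $X$. For $t<N$ we have $g[t]=0$, so part 5 gives $x[t]=\mathit{next}(x[t+1])$. For $t=N$, the link with $i=1$ and $c=x_1[N]$ gives $g[N]=1$. By part 4, $x[N]=\mathit{init}$ and no $x[t]$ is bad. Hence the first $N$ states of the orbit are not bad. Conversely, if no state of the orbit is bad, then $g=f$ and $x[t]=\mathit{next}^{N-t}(\mathit{init})$ pass all links. So $X\neq\emptyset$ exactly for the positive instances.

The relation of $\op{Sum}_{r,0}$ relates every input of full length to the all-zero output. Therefore the language after part 6 contains a word of length $1$ if and only if $X\ne\emptyset$. By Lemma~\ref{lem:frontier}, this is exactly when the last variable can reach its goal. Thus the chain has a plan if and only if the instance is positive, which proves Theorem~\ref{thm:main}. \qed

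\section{Related Work}

The closest result is the NP-hardness proof of Gim\'enez and Jonsson \cite{GJ}. They pass an encoded assignment along a chain of five-valued variables, and the last variables ensure that no part of the message was skipped. We owe them this way of enforcing attention. Creating a budget and verifying at the end that nothing was lost is also standard for lossy channel systems \cite{Schnoebelen}. Their message has polynomial length. Ours has exponential length and is processed with three values. Exponentially long behaviour in three-valued chains goes back to Domshlak and Dinitz \cite{DD}.

For richer causal graphs, Jonsson, Jonsson and L\"o\"ow \cite{JJL} prove PSPACE-completeness in the acyclic case, with two-valued variables that may depend on several others. Chen and Gim\'enez \cite{CG} show, under a hypothesis from parameterized complexity, that a class of causal graphs is tractable only if its connected components have bounded size. Neither result gives PSPACE-hardness for paths.

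Frontier triples are modelled on the havoc triples and the composition rule of \cite{ABIK}, which belong to the rely/guarantee tradition \cite{Jones}. We use the idea and none of the theorems of that paper. Factored planning likewise exchanges languages between subsystems \cite{FJHT}, in order to find plans. Lemma~\ref{lem:frontier} is a simple instance of this principle.

Several ingredients are classical. The morphisms $\alpha_x$ and $\beta_x$ are elementary Sturmian morphisms, and $\theta$ is the Thue--Morse morphism \cite{Lothaire}. On walks that avoid one of the six directed edges, suitable detours behave like the three-letter substitutions of Cassaigne, Labb\'e and Leroy \cite{CLL}. This analogy led to the padding gates, although the proofs do not rely on it. Crossing two wires with three exclusive-or gates is a known device \cite{McColl}, as is obtaining PSPACE-hardness from one formula repeated along a line \cite{Orlin}.

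\section{Conclusions and Future Work}

Plan existence over chain causal graphs is polynomial for two values and PSPACE-complete for three or more. In particular, solvable three-valued chains have no polynomially checkable certificates unless $\mathrm{NP}=\mathrm{PSPACE}$. The proof rests on contracts that bound the length of the words on a frontier and constrain only the longest ones.

Our chains use different rules at different positions. We leave open how many values are needed for hardness if all variables but the first must have the same rules, so that the instance lies only in the initial and goal values.

\appendix

\section{Proofs from Section \ref{sec:frontiers}}

\begin{proof}[Proof of Lemma~\ref{lem:frontier}]
Take a plan for $v_1,\dots,v_{i+1}$. The moves of $v_{i+1}$ form a run, and deleting them leaves a plan for $v_1,\dots,v_i$. The guards of the run are values of $v_i$ at successive moments. Their contraction is therefore a subword of the history of $v_i$.

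Conversely, take a run of $v_{i+1}$ whose contracted guard word embeds into the history of $v_i$ in some plan for $v_1,\dots,v_i$. Insert each maximal block of equally guarded rules into that plan, at a moment when $v_i$ has the value matched to the block. No rule of $v_1,\dots,v_i$ mentions $v_{i+1}$, so the result is a plan.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stages}]
The contracted guard word of a run is a subword of $w$ if and only if the run can be \emph{scheduled along} $w$. This means that its rules can be assigned non-decreasing positions of $w$, each carrying the guard of its rule.

(1) Let $w\in W$. Follow $w$ with the rules $\rul{p}{q}{q}$, but treat each factor $xz$ with $\rul{x}{z}{y}$ and $\rul{y}{z}{z}$. This run is scheduled along $w$ and has history $[xz](w)$.

Conversely, let a run be scheduled along $w\in W$. We embed its history into $[xz](w)$, viewing the positions of $w$ as positions of $[xz](w)$. Send the initial $\h$ to the first position. Send a letter produced by a rule $\rul{p}{q}{q}$ to the position assigned to that rule. These positions are non-decreasing, and they differ for adjacent letters of the history because those letters differ.

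It remains to place each $y$ produced by $\rul{x}{z}{y}$. The preceding letter $x$ has already been sent to a position $i$ with $w_i=x$. The rule is assigned a position $j>i$ with $w_j=z$. The factor $w_i\cdots w_j$ contains either a $y$ or a factor $xz$. In both cases $[xz](w)$ has a $y$ strictly between these two positions, and we send the letter there. The next letter of the history, if any, is produced by a rule $\rul{y}{q}{q}$ and is sent to a position at least $j$. So the embedding is strictly increasing.

(2) The runs correspond to the binary words $v$. The run for $v$ has history $\enc(v)$ and guard word $G(v)$, which equals its own contraction.

(3) For $u\in L$, the walk $\h\,u_1\bar u_1\h\cdots u_n\bar u_n\h$ is the history of a run scheduled along $\enc(u)$. Conversely, take any run scheduled along $\enc(u)$. The rules with guard $x\in\{0,1\}$ form the path $\h\to x\to\bar x$, so the rules assigned to one letter $x$ produce a subword of $x\bar x$. The rules assigned to one letter $\h$ produce at most one $\h$, and none at the first position. Hence the history is a subword of the above walk.
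\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:morphisms}]
The detours $[x\h]$ and then $[x\bar x]$ turn $\enc(u)$ into $\enc(\alpha_x(u))$. The detours $[\h x]$ and then $[\bar x x]$ turn it into $\enc(\beta_x(u))$. The doubler followed by $[01]$ and $[10]$ turns it into $\enc(\theta(u))$. By Lemma~\ref{lem:stages}, these segments map $L$ to the subword closures of the three images.

For $\beta_x^{-1}$, use the reader with $G(x)=\bar xx$ and $G(\bar x)=\bar x\h$. We claim that $G(v)\sqsubseteq\enc(u)$ if and only if $\beta_x(v)\sqsubseteq u$. One direction follows by erasing all letters $\h$. The other holds because every letter of $u$ is followed by $\h$ in $\enc(u)$. For $\alpha_x^{-1}$, use $G(x)=x\bar x$ and $G(\bar x)=\h\bar x$, and note that every letter of $u$ is preceded by $\h$ in $\enc(u)$.

Morphisms preserve $\sqsubseteq$. Hence preimages of closed sets are closed, and $\dn\varphi'(\dn\varphi(L))=\dn\varphi'(\varphi(L))$. Compositions are therefore obtained by concatenating segments, in reverse order for preimages.
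\end{proof}

\section{Proofs from Section \ref{sec:language}}

\begin{proof}[Proof of Proposition~\ref{prop:gates}]
\emph{Doubling.} Take $S(L)=\dn\theta(L)$. If $L\subseteq\{0,1\}^{\le n}$, the words of $S(L)$ have length at most $2n$. Those of length $2n$ are the $\theta(u)$ with $u\in L$ and $|u|=n$.

\medskip
\emph{Rotation.} Take $S(L)=\dn\alpha_{\bar c}(\beta_{\bar c}^{-1}(L))$. The range of $\beta_{\bar c}$ is $\{c,c\bar c\}^*$, and $\beta_{\bar c}(w)\,c=c\,\alpha_{\bar c}(w)$ for all $w$. So for nonempty $w$, the word $\alpha_{\bar c}(w)$ is $\beta_{\bar c}(w)$ with its first letter moved to the end. In particular the two have the same length, and the triple follows.

\medskip
\emph{Summation.} For $j\geq0$ let $\varphi_j=\alpha_0^j\circ\beta_1$, so that $\varphi_j(x)=01^{j+x}$. Put $q=r^2+s$ and take $S(L)=\varphi_q^{-1}(\dn\varphi_r(L))$. Then $v\in S(L)$ if and only if $\varphi_q(v)\sqsubseteq\varphi_r(u)$ for some $u\in L$.

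Fix such an embedding. It sends the $t$-th $0$ of $\varphi_q(v)$ to the $0$ of some block $\varphi_r(u_{i_t})$. Put $i_{|v|+1}=|u|+1$. The blocks numbered $i_t,\dots,i_{t+1}-1$ contain at least $q+v_t$ ones. Any $r-1$ blocks contain at most $(r-1)(r+1)<q$ ones, so $i_{t+1}-i_t\ge r$. Hence $r|v|\le|u|\le rn$.

If $|v|=n$, then $|u|=rn$ and $i_t=r(t-1)+1$ for all $t$. Counting the ones in the $t$-th group of $r$ blocks gives
\[
r^2+s+v_t\le r^2+u_{r(t-1)+1}+\dots+u_{rt}.
\]
Conversely, these inequalities yield an embedding, group by group.

\medskip
\emph{Padding.} Put $j=P-1\geq1$. The walk $\enc(u)$ is $\h$ followed by one block per letter of $u$, namely $1\h$ or $0\h$. Every block ends with $\h$, so detours act block by block, provided the preceding $\h$ is taken into account. One round of $[\h1]$ and then $[\h0]$ turns the two blocks into $101\h$ and $10\h$. Each further round prefixes both with $10$. After $j$ rounds we continue as follows, depending on $c$.
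\[
\begin{array}{llll}
 & \text{detour} & \text{block of }1 & \text{block of }0\\ \hline
 & j\text{ rounds} & (10)^j1\h & (10)^j\h\\ \hline
c=1 & [10] & (1\h0)^j1\h & (1\h0)^j\h\\
    & [\h1] & (01\h)^j\,01\h & (01\h)^j\,0\h\\ \hline
c=0 & [\h1] & (01)^{j+1}\h & (01)^j0\h\\
    & [01] & (0\h1)^{j+1}\h & (0\h1)^j0\h\\
    & [\h0] & (10\h)^j\,10\h1\h & (10\h)^j\,10\h
\end{array}
\]
Let $p=c^ju_1c^ju_2\cdots c^ju_{|u|}$. The resulting walk is $\h\,\kappa(p)$, where the morphism $\kappa$ is given below.

For $c=1$, finish with the reader $1\mapsto01$, $0\mapsto0\h$. For $c=0$, finish with the reader $1\mapsto1\h$, $0\mapsto0\h$, followed by the segment for $\beta_1^{-1}$. In both cases the segment is binary, and $v\in S(L)$ if and only if $\gamma(v)\sqsubseteq\h\,\kappa(p)$ for some $u\in L$, where
\[
\begin{array}{lllll}
c=1: & \kappa(1)=01\h, & \kappa(0)=0\h, & \gamma(1)=01, & \gamma(0)=0\h;\\
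c=0: & \kappa(1)=10\h1\h, & \kappa(0)=10\h, & \gamma(1)=0\h1\h, & \gamma(0)=0\h.
\end{array}
\]
Each of these eight words contains exactly one $0$. Hence $|v|\le|p|=P|u|\le Pn$.

Suppose $|v|=Pn$. Then $|u|=n$, and an embedding must match the zeros in order. So one exists if and only if, for every $t$, the part of $\gamma(v_t)$ after its $0$ embeds into the $t$-th \emph{gap}. This gap is the factor of $\kappa(p)$ between the $t$-th $0$ and the next $0$, or the end of the word.
\begin{itemize}
\item For $c=1$, the gap is $1\h$ if $p_t=1$ and $\h$ if $p_t=0$. It always contains $\h$, and it contains $1$ exactly when $p_t=1$.
\item For $c=0$, the gap is $\h1\h1$ or $\h1\h$ if $p_t=1$, and $\h1$ or $\h$ if $p_t=0$. It always contains $\h$, and it contains $\h1\h$ exactly when $p_t=1$.
\end{itemize}
In both cases the condition is $v\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:instructions}]
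For $0\le o<P$, consider $\op{Pad}_{c,P}$ followed by $P-1-o$ copies of $\op{Rot}_c$. If $P=1$, take the empty segment. Let $p(u)$ be the word obtained by replacing each letter $x$ of $u$ with $c^o\,x\,c^{P-1-o}$.

The relation of this segment relates $u$ to $p(u)$. Indeed, before each rotation of the exactly padded word, every data letter is preceded by a $c$ in its own block. It relates $u$ only to words $\le p(u)$, because deleting the first letter and appending $c$ preserves $\le$.

Now append $\op{Sum}_{m,s}$, with $s=0$ if $c=0$ and $s=m-1$ if $c=1$. The condition of $\op{Sum}$ is preserved when its input increases. So the combined segment relates $u$ to exactly those $v$ that $\op{Sum}_{m,s}$ relates to $p(u)$, and this condition is again preserved when $u$ increases.

A column of $u$ becomes $mP$ letters of $p(u)$, that is, $P$ windows of length $m$. Number the letters and windows of a column from $0$. Letter $i$ of the column lands in window $\lfloor(iP+o)/m\rfloor$. The output letter $b$ of a window is constrained as follows by the data letters in it.
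\[
\begin{array}{llll}
 & \text{none} & \text{one, } a & \text{two, } a \text{ and } a'\\ \hline
c=0 & b\le0 & b\le a & b\le a+a'\\
c=1 & b\le1 & b\le a & 1+b\le a+a'
\end{array}
\]

\emph{Insertion.} Take $P=m+1$. Letter $i$ lands in window $i$ if $i<m-o$, and in window $i+1$ otherwise. So window $m-o$ receives no data and every other window receives one letter. This inserts the constant track $c$ at position $m-o$, which is arbitrary since $0\le o\le m$.

\emph{Or and meet.} Take $P=m-1$. Letter $i$ lands in window $i$ if $i\le o$, and in window $i-1$ otherwise. So letters $o$ and $o+1$ share a window and all others are alone, where $0\le o\le m-2$. For $c=0$ this executes $\op{or}$. For $c=1$ it executes $\op{meet}$, since $1+b\le a+a'$ means $a\vee a'=1$ and $b\le a\wedge a'$.

\emph{Drop.} Insert $\mathbf 1$ next to $e$ and apply $\op{or}$, which leaves $\mathbf 1$. Then apply $\op{meet}$ to this track and a neighbour $e'$, which leaves $e'$.

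\emph{Check.} Insert $\mathbf 0$ next to $e$ and apply $\op{meet}$, whose proviso is now $e=\mathbf 1$. Drop the resulting track.

\emph{Fork.} Apply $\op{Dbl}$ four times and then $\op{Sum}_{1,0}$. The frontier now holds the set of all $\theta^4(y_1,\dots,y_m)$ with $y_i\le e_i$, for some $(e_1,\dots,e_m)\in T$. Each $y_i$ has become sixteen tracks. The first of them is $y_i$, and they form eight pairs, each $(y_i,\bar y_i)$ or $(\bar y_i,y_i)$. At the chosen position, keep one track from each of the first $|\pi|$ pairs so as to spell $\pi$. At every other position keep only the first track. Drop the rest. Replacing $y_i$ by $e_i$ at the other positions does not change the set of words below these tuples, so the frontier holds the image of $T$ under $\op{fork}_\pi$.

\emph{Shift.} Use $\op{Pad}_{0,2}$, two copies of $\op{Rot}_0$, and $\op{Sum}_{2,0}$. On input $u_1\cdots u_n$, every full-length word that reaches the summation is at most $0u_2\,0u_3\cdots0u_n\,00$. This word itself is obtained by letting the padding gate turn $u_1$ into $0$. So the outputs are exactly the words $\le u_2\cdots u_n0$, which is $\op{shift}$.

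Each instruction uses $O(m)$ of the basic segments above, at widths $O(m)$, so its size is polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuits}]
For $\op{guess}$, insert $\mathbf 1$ at the right end and fork it into $(y,\bar y)$.

For $\op{link}$, we first implement local operations on stored tracks.

\emph{Erasing, negating and copying.} To erase $x$, drop both $x$ and $\bar x$. To replace $(x,\bar x)$ by a list $\pi(x)$ of length at most four, fork $x$ into $(\pi(y),y)$. Then apply $\op{or}$ to the last $y$ and the adjacent $\bar x$, and check the result. The conditions $y\le x$ and $y\vee\bar x=\mathbf 1$ hold exactly for $y=x$. The list $(\bar x,x)$ gives negation and the list $(x,\bar x,x,\bar x)$ gives copying.

\emph{Disjunction.} Starting from $(x,\bar x,x',\bar x')$, negate $x$, apply $\op{or}$ in the middle, and fork the middle track:
\[
(\bar x,x,x',\bar x')\ \mapsto\ (\bar x,\ x\vee x',\ \bar x')\ \mapsto\ (\bar x,y,y,\bar y,y,\bar x'),
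\qquad y\le x\vee x'.
\]
Apply $\op{or}$ and $\op{check}$ to the first two tracks, and likewise to the last two. This imposes $x\le y$ and $x'\le y$. What remains is $(y,\bar y)$ with $y=x\vee x'$. Conjunction follows using negation.

\emph{Exchange.} We now display only the stored tracks and omit their complements. With $z=\neg(x\wedge x')$, the steps
\[
(x,x')\mapsto(x,x,x',x')\mapsto(x,z,x')\mapsto(x,z,z,x')\mapsto(x\wedge z,\ z\wedge x')\mapsto(x\oplus x')
\]
compute the exclusive or of two neighbours. With $z=x\oplus x'$, the steps
\[
(x,x')\mapsto(x,x,x',x')\mapsto(x,z,x')\mapsto(x,z,z,x')\mapsto(x\oplus z,\ z\oplus x')=(x',x)
\]
exchange them.

By copying and exchanging, any stored tracks can be brought together. We can therefore evaluate $A$ and $B$ gate by gate in all columns at once, and erase the intermediate results, with polynomially many instructions at polynomial width. Constants are obtained from $x_1\vee\bar x_1$. Let $a[t]=A(x[t])$ and $b[t]=B(x[t])$. Move $b$ to the left end and $a$ to the right end, and drop $\bar b$ and $\bar a$. Then apply $\op{shift}$:
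\[
(b,x_1,\bar x_1,\dots,x_k,\bar x_k,a)\ \mapsto\ (x_1,\bar x_1,\dots,x_k,\bar x_k,a,b^+).
\]
Finally, apply $\op{or}$ to the last two tracks and check the result. This keeps exactly the tuples with $a[t]\vee b[t+1]=1$ for all $t<N$ and $a[N]=1$.
\end{proof}

\end{document}
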